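\documentclass[aps,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\transp}{^{\mathrm{T}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}

\title{Adiabatic motion and statistical mechanics of mass zero constrained dynamics beyond the single root assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass zero constrained dynamics [Bonella \textit{et al., Physical Chemistry Chemical Physics}, 2020, \textbf{22}, 10775] imposes the stationarity of the potential with respect to auxiliary variables as a holonomic constraint, and sends the mass $\mu$ of these variables to zero. Its equivalence with Born-Oppenheimer dynamics and statistics is known when the constraints have a single, nondegenerate root. In this paper we remove this assumption. For every smooth potential with independent constraints, and on every compact regular energy shell, we prove that the evolution converges in probability, as $\mu\to0$, to a deterministic flow. No condition is placed on the set where roots merge, other than that it does not fill the accessible region. The flow preserves a sum of Born-Oppenheimer densities over all stationary points, in which saddles and minima have the same coefficient. For generic potentials, a trajectory bounces elastically where its minimum disappears and continues on a saddle. When such points are accessible, the finite mass bias is of exact order $\mu\ln(1/\mu)$, instead of $\mu$, and the mean square auxiliary velocity diverges as $\ln(1/\mu)$. Both coefficients are given in closed form.
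\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the mass zero limit of constrained molecular dynamics (MD) when the equations that fix the fast variables have several solutions, or degenerate ones. We first construct the limiting evolution. We then obtain the probability that it preserves and the size of the corrections at finite mass.

In polarizable force fields, models of metallic electrodes and \textit{first principles} MD, the forces on the particles depend on auxiliary variables $s$, determined at each configuration by $\p V/\p s=0$. The mass zero approach of Coretti, Bonella and Ciccotti~\cite{coretti2018} gives these variables a mass $\mu$, treats the stationarity conditions as holonomic constraints, and lets $\mu\to0$. Bonella \textit{et al.}~\cite{bonella2020} extended the scheme to conditioned minimization and showed that the marginal probability of the physical variables tends to the Born-Oppenheimer density. The method has since been applied to electrode charges, magnetic fields, orbital-free density functional theory and electrostatics~\cite{coretti2020,girardier2021,coretti2022,troni2026}. Most recently, Sierra, Rotenberg and Bonella~\cite{sierra2026} included the auxiliary velocities in the statistical description. They showed that these velocities stay finite in the limit, and that the Lagrange multipliers and the correction to the statistical weight are of order $\mu$.

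The derivations in refs.~\cite{bonella2020,sierra2026} use a single root of the constraints, at which the Hessian $\p^2V/\p s^2$ is invertible. This is guaranteed if $V$ is strongly convex in $s$, but not for nonlinear self-consistent problems in general. Hartree-Fock and multiconfigurational solutions, for example, are known to merge and disappear in pairs as the nuclei move~\cite{burton2018,jensen2018,marie2023}. At such a point the mass zero equations cease to define a trajectory. The finite mass equations remain regular, and it is natural to ask whether they still have a limit and what this limit samples.

The closest earlier results come from geometry. Birkhoff~\cite{birkhoff} and Arnold~\cite{arnold} observed that geodesics on a surface that is being flattened resemble billiard trajectories. Kourganoff~\cite{kourganoff} proved this for surfaces in three dimensions that fold with nonzero curvature over the boundary of a smooth table, and applied it to linkages with a small mass. Giannetto~\cite{giannetto} obtained a related correspondence for convex tables. The elastic reflection that we find at a fold is therefore a known phenomenon. These arguments, however, follow a trajectory from one regular wall to the next. For a general potential there are no such walls: the singular set can have cusps, infinitely many accumulating components, or positive volume.

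Our main result is that the mass zero limit exists regardless of the structure of the singular set, in any dimension. The proof uses variables in which, after a change of time of Sundman type~\cite{sundman}, the equations of motion converge to a divergence-free vector field of bounded variation. The theory of DiPerna, Lions and Ambrosio~\cite{diperna,ambrosio} then selects a unique limit. The invariant probability of this limit is a sum over all roots, which reduces to the result of ref.~\cite{bonella2020} when there is only one. For generic potentials we also obtain sharp asymptotics, which show that the three scalings of ref.~\cite{sierra2026} recalled above all fail once a singular point is accessible.

Section~\ref{sec:mech} regularizes the equations of motion, proves the existence of the limit and describes it for generic potentials. Section~\ref{sec:stat} derives the limiting probability and the finite mass corrections. Two technical estimates are proved in the Appendix.

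\section{Adiabatic dynamics through singular points of the constraints}\label{sec:mech}

\subsection{Regularized evolution}

Let $x_i=\sqrt{m_i}R_i$, with $i=1,\dots,d$ and $d=3N\ge3$, be the mass weighted physical coordinates, in open space or in a periodic box. Let $s\in\mathbb{R}^M$ be the auxiliary variables and $V(x,s)$ a $C^\infty$ function on an open domain. We write
\begin{equation}
\sigma=\frac{\p V}{\p s},\qquad S=\frac{\p\sigma}{\p s},\qquad C=\frac{\p\sigma}{\p x}
\end{equation}
and call \textit{root} any solution of $\sigma=0$. For $0<\mu\le1$, the constrained equations of motion are
\begin{equation}\label{eq:eom}
\ddot x=-\frac{\p V}{\p x}-C\transp\lambda,\qquad \mu\ddot s=-S\lambda,\qquad \sigma(x,s)=0
\end{equation}
Conditioned minimization is included. In that case, as in ref.~\cite{bonella2020}, the multipliers of the additional conditions are counted among the $s$. Auxiliary masses in a fixed ratio are made equal by rescaling the variables.

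We fix an energy $E$ and make two assumptions.
\begin{itemize}
\item[(A1)] The $M\times(d+M)$ matrix $(C,S)$ has rank $M$ at every root. The roots then form a smooth $d$-dimensional manifold $\Sigma$, and we call $U$ the restriction of $V$ to it.
\item[(A2)] The set $\{U\le E\}$ is compact, $E$ is a regular value of $U$, and $S$ is invertible at some point with $U<E$.
\end{itemize}
Assumption (A1) says that the constraints are independent, which is what makes $\lambda$ well defined for $\mu>0$. By Sard's theorem, it can always be achieved by adding to $V$ an arbitrarily small term linear in $s$.

Nothing else is assumed about the singular set $\Gamma=\{z\in\Sigma:\det S=0\}$, where $z=(x,s)$. To see how irregular it can be, take $M=1$ and $\sigma=f(x_2,\dots,x_d,s)-x_1$. Then (A1) holds for every smooth $f$, and within a bounded region $\Gamma=\{\p f/\p s=0\}$ can be any closed set. In the following, $c$ denotes positive constants independent of $\mu$.

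We give $\Sigma$ the metric and the volume $\dd z$ induced by $|\dd x|^2+|\dd s|^2$. Let $\pi(z)=x$ be the projection on the physical coordinates, and let $0\le a_1\le\dots\le a_d\le1$ be the singular values of its differential $\dd\pi$. These are locally Lipschitz functions on $\Sigma$. Tangent vectors satisfy $C\delta x+S\delta s=0$, so the kernel of $\dd\pi$ is $\{0\}\times\ker S$ and $\Gamma=\{a_1=0\}$. The first step is to replace the velocity $\dot z$ by
\begin{equation}\label{eq:w}
w=A_\mu\dot z,\qquad A_\mu=\left[\mu+(1-\mu)\,\dd\pi\transp\dd\pi\right]^{1/2}
\end{equation}
The eigenvalues and the determinant of $A_\mu$ satisfy
\begin{equation}\label{eq:J}
a_i^\mu=\sqrt{\mu+(1-\mu)a_i^2},\qquad a_i\le a_i^\mu\le\min(1,a_i+\sqrt\mu),\qquad J_\mu=\prod_i a_i^\mu,\qquad 0\le J_\mu-J_0\le d\sqrt\mu
\end{equation}
Since $|w|^2=|\dot x|^2+\mu|\dot s|^2$, the energy is $H=\frac12|w|^2+U(z)$ for every $\mu$. All the flows $\Phi_\mu^t$ defined by eq.~\ref{eq:eom} therefore act on the same compact manifold $X=\{\zeta=(z,w):H=E\}$, of dimension $2d-1$.

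On $X$ we use the smooth positive measure $\dd\Omega=\delta(H-E)\,\dd z\,\dd w$. Its projection on $\Sigma$ has the bounded and continuous density
\begin{equation}\label{eq:omega}
\omega(z)=|\mathbb{S}^{d-1}|\,[2(E-U(z))]_+^{(d-2)/2}
\end{equation}
The canonical momentum is $A_\mu w$, so the microcanonical probability, which is invariant under $\Phi_\mu^t$, is
\begin{equation}\label{eq:P}
\dd P_\mu=Z_\mu^{-1}J_\mu\,\dd\Omega,\qquad Z_\mu=\int J_\mu\,\dd\Omega
\end{equation}
The same formula defines $P_0$, because $Z_0>0$ by (A2). By eq.~\ref{eq:J}, $P_\mu\to P_0$ in total variation. Note that $P_0$ gives no weight to $\Gamma$, even if $\Gamma$ has positive volume.

Choose now local coordinates $z^i$ and a local orthonormal frame on $\Sigma$. Eq.~\ref{eq:w} becomes $w^a=\theta^a_i\dot z^i$, with repeated indices summed, and $\det\theta$ equals $J_\mu$ up to a smooth nonzero factor independent of $\mu$. With $\eta=\theta^{-1}$, the Euler-Lagrange equations of $\frac12|\theta\dot z|^2-U$ read
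\begin{equation}\label{eq:quasi}
\dot z^i=\eta^i_bw^b,\qquad
\dot w^b=w^aw^{b'}\,\p_i\theta^a_k\left(\eta^i_b\eta^k_{b'}-\eta^k_b\eta^i_{b'}\right)-\eta^i_b\,\p_iU
\end{equation}
The matrix $\eta$ diverges on $\Gamma$ as $\mu\to0$, but it enters only through its entries and its $2\times2$ minors. By Jacobi's identity, multiplication by $\det\theta$ turns both into minors of $\theta$. We therefore introduce a new time $\tau$ by
\begin{equation}
\dd t=J_\mu\,\dd\tau
\end{equation}
and call $B_\mu$ and $\Psi_\mu^\tau$ the vector field and the flow in this time. The components of $B_\mu$ are polynomial in $\theta$ and affine in its first derivatives, with smooth coefficients, and $\dd z/\dd\tau$ contains no derivative of $\theta$. Since $\Phi_\mu^t$ preserves $J_\mu\Omega$, the flow $\Psi_\mu^\tau$ preserves $\Omega$.

Two properties of $B_\mu$ will be needed. The first is that trajectories stay away from the points where $S$ has two or more null vectors. The largest eigenvalue of $J_\mu A_\mu^{-1}$ is $a_2^\mu\cdots a_d^\mu$, so
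\begin{equation}\label{eq:speed}
\left|\frac{\dd z}{\dd\tau}\right|=\left|J_\mu A_\mu^{-1}w\right|\le c\,(a_2+\sqrt\mu)
\end{equation}
As $a_2$ is Lipschitz, Gronwall's inequality gives
\begin{equation}\label{eq:confine}
a_2(z(\tau))+\sqrt\mu\ \ge\ e^{-c|\tau|}\left[a_2(z(0))+\sqrt\mu\right]
\end{equation}
Let $\Sigma'=\{a_2>0\}$, and let $X'$ be the part of $X$ above $\Sigma'$. By eq.~\ref{eq:confine}, for every compact $K\subset X'$ and every $\bar\tau$, there is a compact $K'\subset X'$ that contains $\Psi_\mu^\tau(K)$ for all $|\tau|\le\bar\tau$ and all small $\mu$.

The second property concerns the limit of $B_\mu$ on $X'$. Away from $\Gamma$, $B_\mu$ is jointly smooth in $(\zeta,\mu)$ up to $\mu=0$. Near a point of $\Gamma\cap\Sigma'$, the lowest eigenvalue of $\dd\pi\transp\dd\pi$ is simple and has a smooth unit eigenvector $e(z)$. Let $n(z)\in\mathbb{R}^d$ be a smooth unit normal to the hyperplane $\dd\pi(e^\perp)$. The vector $\dd\pi\,e$ is orthogonal to this hyperplane, so
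\begin{equation}\label{eq:u}
\dd\pi\,e=u\,n,\qquad A_\mu=\alpha_\mu\,ee\transp+A_\mu^\perp,\qquad\alpha_\mu=\sqrt{\mu+(1-\mu)u^2}
\end{equation}
Here $u(z)$ is a \textit{smooth} function with $|u|=a_1$, and $A_\mu^\perp$, which acts on $e^\perp$, is smooth up to $\mu=0$. The structure of $B_\mu$ found above then gives
\begin{equation}\label{eq:B}
B_\mu=F_0(\zeta,\mu,\alpha_\mu)+F_1(\zeta,\mu,\alpha_\mu)\,\nabla\alpha_\mu
\end{equation}
where $F_0$ and $F_1$ are smooth in all their arguments, and $F_1$ does not contribute to $\dd z/\dd\tau$. We have $\alpha_\mu\to|u|$, $|\nabla\alpha_\mu|\le|\nabla u|$, and $\nabla\alpha_\mu\to\sgn(u)\nabla u$ at every point, with $\sgn 0=0$. Hence $B_\mu$ is locally bounded on $X'$, uniformly in $\mu$, and converges pointwise and in $L^1_{\rm loc}$ to a field $B_0$. The divergence of $B_0$ with respect to $\Omega$ is zero, like that of $B_\mu$.

The field $B_0$ is discontinuous, but its variation can be controlled by convexity. As a function of $u$, $\alpha_\mu$ is convex with slope at most one in modulus. Its matrix of second derivatives in the coordinates $z^i$ thus obeys
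\begin{equation}
\p^2\alpha_\mu=\alpha_\mu''\,\nabla u\,\nabla u\transp+\alpha_\mu'\,\p^2u\ \ge\ -c
\end{equation}
A symmetric matrix bounded from below is controlled by its trace, so $|\p^2\alpha_\mu|\le c\,(\Delta\alpha_\mu+c')$, with $\Delta$ the coordinate Laplacian and $c'$ another constant. For any smooth cutoff $\chi\ge0$, the integral $\int\chi\Delta\alpha_\mu=\int\alpha_\mu\Delta\chi$ is bounded. Therefore $\p^2\alpha_\mu$ is bounded in $L^1_{\rm loc}(\Sigma')$, and also in $L^1_{\rm loc}(X')$ because $\omega$ is bounded. By eq.~\ref{eq:B}, the first derivatives of $B_\mu$ are bounded in $L^1_{\rm loc}(X')$. It follows that $B_0$ \textit{has locally bounded variation} (BV) on $X'$, whatever the zero set of $u$.

\subsection{Mass zero limit}

We shall use the renormalization theorem of Ambrosio~\cite{ambrosio,delellis} in the following form. Let $b(\tau,\cdot)$ be a locally bounded vector field on Euclidean space, whose local BV norms are locally integrable in $\tau$ and whose divergence is locally integrable. If a bounded function $f$ satisfies $\p_\tau f+b\cdot\nabla f=g\in L^1_{\rm loc}$ in the sense of distributions, then $\p_\tau f^2+b\cdot\nabla f^2=2fg$. Multiplication by cutoffs shows that the statement is local, so it applies to $B_0$ in charts of $X'$. The passage from this property to the convergence of flows follows the method of ref.~\cite{diperna}.

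Let $\varphi$ be smooth with compact support in $X'$, and set $f_\mu(\tau)=\varphi\circ\Psi_\mu^{-\tau}$ for $0\le\tau\le\bar\tau$. For small $\mu$, these functions are uniformly bounded and supported in a fixed compact $K'\subset X'$. For every test function $\psi$ on $X'$ they satisfy
\begin{equation}\label{eq:transport}
\frac{\dd}{\dd\tau}\int f_\mu\psi\,\dd\Omega=\int f_\mu\,B_\mu\cdot\nabla\psi\,\dd\Omega
\end{equation}
The right hand side is bounded. Every sequence $\mu\to0$ thus has a subsequence along which $f_\mu(\tau)$ converges weakly in $L^2(\Omega)$, for all $\tau$, to a weakly continuous $f(\tau)$. Because $B_\mu\to B_0$ in $L^1(K')$, the limit solves eq.~\ref{eq:transport} with the field $B_0$ and $f(0)=\varphi$.

Extend $f$ by $\varphi$, and the field by zero, for $\tau<0$. By the renormalization theorem, $f^2$ solves the same equation. Taking $\psi=1$ near $K'$, we obtain $\|f(\tau)\|_2=\|\varphi\|_2$ for almost every $\tau$. The same argument, applied to the difference of two limit points, shows that they coincide. The whole family $f_\mu(\tau)$ therefore converges weakly. Since $\|f_\mu(\tau)\|_2=\|\varphi\|_2$, it converges strongly for almost every $\tau$. Negative times are treated in the same way.

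Now embed $X$ in a Euclidean space, fix a compact $K\subset X'$, and take for $\varphi$ the coordinate functions multiplied by a cutoff equal to one on the set $K'$ associated with $K$. This shows that $\Psi_\mu^\tau$ converges in $L^2(K)$ for almost every $|\tau|\le\bar\tau$. The trajectories are uniformly Lipschitz in $\tau$, because $B_\mu$ is bounded on $K'$. Convergence on a dense set of times then implies
\begin{equation}\label{eq:Psi}
\int_K\ \sup_{|\tau|\le\bar\tau}\left|\Psi_\mu^\tau(\zeta)-\Psi_0^\tau(\zeta)\right|\dd\Omega\ \longrightarrow\ 0
\end{equation}
This defines $\Psi_0^\tau$ almost everywhere on $X'$, for all $\tau$, with locally Lipschitz trajectories that remain in $X'$. Passing to the limit in $\int\varphi\circ\Psi_\mu^\tau\,\dd\Omega=\int\varphi\,\dd\Omega$ shows that $\Psi_0^\tau$ preserves $\Omega$ on $X'$. The isometries $\varphi\mapsto\varphi\circ\Psi_\mu^\tau$ converge strongly on $L^2(X')$, by density, and so do their products. Hence $\Psi_0^{\tau+\tau'}=\Psi_0^\tau\circ\Psi_0^{\tau'}$ almost everywhere.

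It remains to return to the physical time
\begin{equation}
t_\mu(\tau)=\int_0^\tau J_\mu(\Psi_\mu^{\tau'}\zeta)\,\dd\tau'
\end{equation}
Convergence in probability can be tested on subsequences. We may thus assume that, for almost every $\zeta$, $\Psi_\mu^\tau\zeta\to\Psi_0^\tau\zeta$ locally uniformly in $\tau$, and then $t_\mu\to t_0$ in the same sense. By eq.~\ref{eq:speed}, $J_0$ is uniformly Lipschitz in $\tau$ along all trajectories. By Poincar\'e recurrence, almost every point with $J_0>\delta>0$ returns to this set at infinitely many integer times, and each return adds a fixed amount to $t_0$. Thus $t_0(\tau)\to\pm\infty$ as $\tau\to\pm\infty$, for $P_0$-almost every $\zeta$, and we can define for all $t$
\begin{equation}
\tau_0(t)=\inf\{\tau:t_0(\tau)>t\},\qquad\Phi_0^t(\zeta)=\Psi_0^{\tau_0(t)}(\zeta)
\end{equation}

The function $t_0$ may be constant on some intervals, but the physical coordinates do not move during them. Indeed, let $\tilde x_\mu(\tau)$ be these coordinates as functions of $\tau$. Since $|\dot x|\le|w|\le c$, we have $|\tilde x_\mu(\tau)-\tilde x_\mu(\tau')|\le c\,|t_\mu(\tau)-t_\mu(\tau')|$, and this inequality passes to the limit. The limiting trajectory $x_0(t)$ is therefore Lipschitz in $t$. At $t=t_\mu(\tau)$,
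\begin{equation}\label{eq:xconv}
|x_\mu(t)-x_0(t)|\le|\tilde x_\mu(\tau)-\tilde x_0(\tau)|+c\,|t_\mu(\tau)-t_0(\tau)|
\end{equation}
which tends to zero uniformly on bounded intervals of $t$.

For the other variables, fix $t$ and let $\tau_\mu$ solve $t_\mu(\tau_\mu)=t$. By the invariance of $P_\mu$ and its convergence to $P_0$, the event $J_0(\Phi_\mu^t\zeta)\le\delta$ has $P_0$-probability $P_0(J_0\le\delta)+o(1)$. This is as small as we wish for small $\delta$ and $\mu$. Outside this event, $t_\mu$ has slope at least $\delta/2$ within a distance $c\delta$ of $\tau_\mu$. If $|t_\mu-t_0|\le\varepsilon$ there, with $\varepsilon$ small enough, then
\begin{equation}
t_0(\tau_\mu-4\varepsilon/\delta)<t<t_0(\tau_\mu+4\varepsilon/\delta)
\end{equation}
so that $|\tau_\mu-\tau_0(t)|\le4\varepsilon/\delta$. Hence $\Phi_\mu^t\to\Phi_0^t$ in probability. The invariance of $P_0$ and the group law pass to the limit as they did for $\Psi_0^\tau$.

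Finally, the physical velocity is
\begin{equation}\label{eq:Q}
\dot x=Q_\mu w,\qquad Q_\mu=\dd\pi\,A_\mu^{-1}
\end{equation}
Away from $\Gamma$, $Q_\mu$ converges locally uniformly to an orthogonal map $Q_0$, so $\dot x$ converges in probability too. In the same region $B_\mu$ converges smoothly, and the limit obeys the equations of the Lagrangian $\frac12|\dot x|^2-V(x,s(x))$, where $s(x)$ is the local branch of roots. We have proved the following statement, which is the main result of this paper.

\result{1}{Assume (A1) and (A2). There is a flow $\Phi_0^t$, defined for $P_0$-almost every initial condition and all times, which preserves $P_0$ and is the mass zero limit of eq.~\ref{eq:eom} in the following sense. Let $\zeta$ be drawn from any probability with a density with respect to $P_0$. Then, as $\mu\to0$, $\sup_{|t|\le T}|x_\mu(t)-x_0(t)|\to0$ in probability for every $T$, and $(x,s,\dot x)$ converges in probability at every fixed time. Away from $\Gamma$, the limit satisfies $\ddot x=-\p V/\p x$ and $\sigma=0$.}

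\subsection{Generic potentials}

We now describe what the limiting flow does on $\Gamma$. Near $\Gamma\cap\Sigma'$, eqs.~\ref{eq:u} and~\ref{eq:Q} give
\begin{equation}\label{eq:reflect}
\dot x=\sgn(u)\,(e\cdot w)\,n+Q_0^\perp w
\end{equation}
where $Q_0^\perp$ is smooth and takes values orthogonal to $n$. Since $w$ is continuous in $\tau$, an isolated zero of $u(\tau)$ at which the sign changes reverses the component of $\dot x$ along $n$. If the sign does not change, $\dot x$ is continuous.

These quantities can be expressed through the potential. Near a point of $\Gamma\cap\Sigma'$, let $\ell(z)$ be the eigenvalue of $S$ closest to zero and $\hat e(z)\in\mathbb{R}^M$ its unit eigenvector, and set
\begin{equation}
q=C\transp\hat e,\qquad\kappa=\sum_{\alpha,\beta,\gamma}\frac{\p^3V}{\p s_\alpha\p s_\beta\p s_\gamma}\,\hat e_\alpha\hat e_\beta\hat e_\gamma
\end{equation}
Write $e=(un,e_s)$. Multiplying the tangency condition for $e$ by $\hat e\transp$, we find
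\begin{equation}
u\,(q\cdot n)+\ell\,(\hat e\cdot e_s)=0
\end{equation}
On $\Gamma$ we have $e_s=\pm\hat e$, and $q\neq0$ by (A1). Moreover $q$ is orthogonal to the range of $\dd\pi$, so $n=\pm q/|q|$. Thus $\ell/u$ extends to a smooth nonzero function, of modulus $|q|$ on $\Gamma$. By first order perturbation theory, the derivative of $\ell$ along $e$ is $\pm\kappa$. On $\Gamma\cap\Sigma'$ we then have
\begin{equation}\label{eq:fold}
|e\cdot\nabla u|=\frac{|\kappa|}{|q|},\qquad\frac{\dd u}{\dd\tau}=a_2\cdots a_d\,(e\cdot w)\,(e\cdot\nabla u)
\end{equation}
The second identity follows from $\dd z/\dd\tau=J_\mu A_\mu^{-1}w$, whose right hand side converges locally uniformly on $X'$.

A point of $\Gamma\cap\Sigma'$ with $\kappa\ne0$ is a \textit{fold}. There, $\Gamma$ is a hypersurface transverse to $e$, and it projects on a hypersurface with normal $n$, the \textit{caustic}, on which two roots merge. By eq.~\ref{eq:fold}, a trajectory that reaches a fold with $e\cdot w\ne0$ crosses $\Gamma$, and we call such a crossing transversal. Both $u$ and $\ell$ change sign. The velocity is therefore reflected, and the number of negative eigenvalues of $S$ (the Morse index) changes by one.

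Consider the following two conditions.
\begin{itemize}
\item[(T1)] For every $r\ge1$, the map $z\mapsto S(z)$ on $\Sigma$ is transverse to the manifold of symmetric matrices of corank $r$. In particular, $\Gamma\cap\Sigma'$ is a hypersurface on which $\nabla u\ne0$.
\item[(T2)] On this hypersurface, $\kappa$ vanishes only on a set of zero area.
\end{itemize}
Conditions (A1), (T1) and (T2) hold for a residual set of smooth potentials. This follows from Thom's transversality theorem~\cite{gg}, applied to the sets of jets $\{\sigma=0,\ \operatorname{corank}S=r\}$, $r\ge0$, and $\{\sigma=0,\ \operatorname{corank}S=1,\ \kappa=0\}$. Under these conditions, we show in the Appendix that almost every trajectory has only transversal crossings, and we estimate the error made at each of them. This gives

\result{2}{Assume (A1), (A2), (T1) and (T2). For $P_0$-almost every initial condition, the limiting trajectory meets $\Gamma$ finitely many times in any bounded interval. Each time, it is reflected specularly by the caustic and the Morse index of its root changes by one. For every $T$,
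\begin{equation}\label{eq:trajrate}
\sup_{|t|\le T}|x_\mu(t)-x_0(t)|=O\bigl(\mu\ln(1/\mu)\bigr)
\end{equation}
with a constant that depends on $T$ and on the initial condition.}

In particular, the constraint force $-C\transp\lambda$ on the physical variables does not vanish in the limit. Its integral across a crossing tends to the momentum jump $-2(\dot x\cdot n)\,n$, where $\dot x$ is the incoming velocity.

An anharmonic shell model illustrates this behavior and shows that eq.~\ref{eq:trajrate} is sharp. Take $M=1$ and
\begin{equation}
V=\tfrac14s^4-\tfrac12s^2-x_1s+\tfrac12|x|^2
\end{equation}
On $\Sigma$ we have $x_1=s^3-s$ and $S=3s^2-1$. The motion of $s$ separates, with kinetic energy $\frac12(S^2+\mu)\dot s^2$ and potential $U_1=\frac12s^6-\frac74s^4+s^2$. The folds are at $s=\pm1/\sqrt3$, where $U_1$ takes its local maximum value $17/108$. If the energy $E_1$ of this mode is larger, the orbit passes from one branch of minima of $V$ to the other through the branch of \textit{maxima} $|s|<1/\sqrt3$. Its period is
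\begin{equation}
T_\mu=\oint\frac{\sqrt{S^2+\mu}\ |\dd s|}{\sqrt{2(E_1-U_1)}}=T_0+\frac{\mu\ln(1/\mu)}{\sqrt{6\,(E_1-17/108)}}\,[1+o(1)]
\end{equation}
To obtain the last expression, note that there are four crossings per period, that $|\dd S/\dd s|=2\sqrt3$ at each of them, and that $\int(\sqrt{S^2+\mu}-|S|)\,\dd S\sim\frac12\mu\ln(1/\mu)$ on a fixed interval around $S=0$. For an initial condition with $\dot x_1\ne0$, the error on $x_1$ after one period is thus exactly of order $\mu\ln(1/\mu)$.

\section{Statistical mechanics without the single root assumption}\label{sec:stat}

We now express $P_0$ in the physical variables, using at first only (A1) and (A2). Since $J_0=|\det\dd\pi|$, the area formula gives, for any bounded measurable $\varphi$ with compact support,
\begin{equation}
\int_\Sigma\varphi\,J_0\,\dd z=\int\dd x\sum_{s:\,\sigma(x,s)=0}\varphi(x,s)
\end{equation}
By Sard's theorem and (A2), for almost every $x$ the roots with $V\le E$ are nondegenerate and finite in number. At each of them, $w\mapsto v=Q_0w$ is orthogonal and preserves both the volume and the kinetic energy.

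Let $\Ob(x,s,\dot x)$ be bounded and continuous. Its average at finite mass is $\langle\Ob\rangle_\mu=\int\Ob(z,Q_\mu w)\,\dd P_\mu$. The integrand converges $P_0$-almost everywhere, and $P_\mu\to P_0$ in total variation. Together with Result 1, this proves

\result{3}{Assume (A1) and (A2). The total variation distance between $P_\mu$ and $P_0$ is $O(\sqrt\mu)$, and
\begin{equation}\label{eq:allroots}
\lim_{\mu\to0}\langle\Ob\rangle_\mu=\langle\Ob\rangle_0=\frac1{Z_0}\int\dd x\,\dd v\sum_{s:\,\sigma(x,s)=0}\Ob(x,s,v)\,\delta\!\left(\tfrac12|v|^2+V(x,s)-E\right)
\end{equation}
The equilibrium time correlation functions of such observables converge to those of $\Phi_0^t$.}

The order $\sqrt\mu$ is attained when $\Gamma\cap\Sigma'\cap\{U<E\}$ has positive volume, because $J_\mu\ge\sqrt\mu\,a_2\cdots a_d$ on this set.

With a single root, eq.~\ref{eq:allroots} is the Born-Oppenheimer average of ref.~\cite{bonella2020}. In general, every root contributes with coefficient one, whatever its Morse index or its curvature. The joint probability of $(x,s)$ is that of the ground state if and only if, for almost every $x$, no other root has $V<E$.

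The additional terms cannot in general be avoided by starting from a minimum. Suppose that a fold with $V<E$ joins a branch of minima to a branch of saddles. By eq.~\ref{eq:fold}, an open set of initial conditions on the minima then crosses to the saddles. By Birkhoff's ergodic theorem, the long time fraction spent on saddles is an invariant function, positive at almost every point above a saddle. Almost all of these trajectories therefore spend a positive fraction of their time on saddles.

Born-Oppenheimer averages can nevertheless be recovered exactly at any finite mass. Where $S$ is invertible, $\p s/\p x=-S^{-1}C$ and $J_\mu\,\dd z=\det(1+\mu C\transp S^{-2}C)^{1/2}\,\dd x$. Hence
\begin{equation}
W_\mu\equiv\frac{J_0}{J_\mu}=\frac{|\det S|}{\det(S^2+\mu CC\transp)^{1/2}}\in[0,1]
\end{equation}
The identity also holds on $\Gamma$, where the denominator is positive by (A1). This is a weight of Fixman type~\cite{fixman}, whose single root form appears in ref.~\cite{sierra2026}. If $\chi$ is the indicator of the root to be selected at each $x$, the Born-Oppenheimer average of a configurational observable is $\langle\chi W_\mu\Ob\rangle_\mu/\langle\chi W_\mu\rangle_\mu$. Evaluating $\chi$ for the ground state remains a global minimization problem.

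Let us now obtain the exact finite mass corrections, assuming (T1). They all follow from one limit, proved in the Appendix. For every continuous $\varphi$ with compact support on $\Sigma$,
\begin{equation}\label{eq:log}
\lim_{\mu\to0}\frac{2}{\ln(1/\mu)}\int_\Sigma\varphi\,\frac{\p J_\mu}{\p\mu}\,\dd z=\Lambda[\varphi]\equiv\int_{\Gamma\cap\Sigma'}\varphi\,\frac{a_2\cdots a_d}{|\nabla u|}\,\dd\Gamma
\end{equation}
where $\dd\Gamma$ is the area element, and the last integral converges absolutely.

The measure $\Lambda$ has a simple form on the caustic. On $\Gamma\cap\Sigma'$, $\dd\pi$ is the orthogonal projection on $e^\perp$ followed by a map of determinant $\pm a_2\cdots a_d$. The area element of the caustic is thus $\dd\mathcal{A}=a_2\cdots a_d\,|e\cdot\nabla u|\,\dd\Gamma/|\nabla u|$. If (T2) also holds, eq.~\ref{eq:fold} gives
\begin{equation}
\Lambda[\varphi]=\int_{\rm folds}\varphi\,\frac{|q|}{|\kappa|}\,\dd\mathcal{A}
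\end{equation}
which involves only second and third derivatives of $V$.

Integrating eq.~\ref{eq:log} with respect to $\mu$, we obtain
\begin{equation}\label{eq:intlog}
\int_\Sigma\varphi\,(J_\mu-J_0)\,\dd z=\left(\tfrac12\Lambda[\varphi]+o(1)\right)\mu\ln(1/\mu)
\end{equation}
The choices $\varphi=\omega$ and $\varphi=\omega\Ob$ give the corrections to $Z_\mu$ and to configurational averages.

To find the total variation distance, defined as the largest difference between the probabilities of an event, write
\begin{equation}
P_\mu=(1-\varepsilon_\mu)P_0+\varepsilon_\mu P_\mu^*,\qquad\varepsilon_\mu=1-Z_0/Z_\mu
\end{equation}
where $P_\mu^*$ is the probability proportional to $(J_\mu-J_0)\Omega$. If $\Lambda[\omega]>0$, eq.~\ref{eq:intlog} shows that the weight given by $P_\mu^*$ to any neighborhood of $\Gamma$ tends to one. As $\Gamma$ is closed and $P_0(\Gamma)=0$, the distance between $P_\mu^*$ and $P_0$ tends to one. The distance between $P_\mu$ and $P_0$ is then asymptotic to $\varepsilon_\mu$. The same argument applies to the marginals of $x$, because $\pi(\Gamma\cap\{U\le E\})$ is compact and has zero volume by Sard's theorem.

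Lastly, the auxiliary velocity satisfies $|\dot s|^2=w\cdot(1-\dd\pi\transp\dd\pi)A_\mu^{-2}w$. Its average over the sphere $|w|^2=2(E-U)$ is
\begin{equation}
\frac{2(E-U)}{d}\sum_i\frac{1-a_i^2}{(a_i^\mu)^2}=\frac{4(E-U)}{d}\,\frac1{J_\mu}\frac{\p J_\mu}{\p\mu}
\end{equation}
and eq.~\ref{eq:log} applies again. Collecting these results, we have

\result{4}{Assume (A1), (A2) and (T1), and let $S$ be singular at some root with $V<E$. Then $\Lambda[\omega]>0$ and, as $\mu\to0$, for every continuous $\Ob(x,s)$,
\begin{align}
\langle\Ob\rangle_\mu-\langle\Ob\rangle_0&=\left(\frac{\Lambda[\omega(\Ob-\langle\Ob\rangle_0)]}{2Z_0}+o(1)\right)\mu\ln(1/\mu)\\
\|P_\mu-P_0\|_{\rm TV}&=\left(\frac{\Lambda[\omega]}{2Z_0}+o(1)\right)\mu\ln(1/\mu)\label{eq:TV}\\
\langle|\dot s|^2\rangle_\mu&=\left(\frac{2\Lambda[(E-U)\omega]}{d\,Z_0}+o(1)\right)\ln(1/\mu)
\end{align}
Eq.~\ref{eq:TV} holds also for the marginals of the physical coordinates.}

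If instead $S$ is invertible on all of $\{U\le E\}$, then $J_\mu$ is smooth up to $\mu=0$. The corrections are $O(\mu)$ and $\langle|\dot s|^2\rangle_\mu$ is bounded, in agreement with ref.~\cite{sierra2026}.

\section{Conclusions}

We have shown that mass zero constrained dynamics has a well defined limit without any assumption of uniqueness of the roots, and with an arbitrary set of degenerate ones. The limit is a deterministic flow on the whole manifold of stationary points, and it preserves the sum of the Born-Oppenheimer densities of all branches. For generic potentials with accessible singular points, the constraint forces become impulsive, the bias is of order $\mu\ln(1/\mu)$, and the auxiliary velocities have infinite variance in the limit. The last fact is relevant when these velocities are used to compute currents and response functions.

The analysis concerns the continuous time equations at fixed system size. It does not address the discretization near a caustic, and it does not assert ergodicity. It also requires independent constraints. A continuous symmetry acting on the auxiliary variables alone, such as rotations among Kohn-Sham orbitals, must be removed beforehand. Points where symmetry makes two branches of $\Sigma$ intersect are not covered.

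\section*{Appendix}

\subsection*{Passage through folds}

Here we prove Result 2. Let $\mathcal{N}\subset X'$ be the set of points above $\Gamma$ at which $\kappa=0$ or $e\cdot w=0$. Its $(2d-2)$-dimensional Hausdorff measure is zero. Indeed, the part with $w=0$ has dimension at most $d-1$. Where $w\ne0$, $X$ is a sphere bundle over $\Sigma$, and the claim follows from (T1), (T2) and Fubini's theorem.

Such a set is avoided by almost every trajectory, by a standard argument~\cite{aizenman}. Fix $K$ and $\bar\tau$, and let $K'$ correspond to the time $\bar\tau+1$. Cover $\mathcal{N}\cap K'$ by small balls of radii $r_k$, with $\sum_kr_k^{2d-2}$ arbitrarily small. A trajectory from $K$ that meets the $k$-th ball for $|\tau|\le\bar\tau$ has bounded speed, so it spends a time at least $cr_k$ in the ball of double radius. By the invariance of $\Omega$, the integral of this time over the initial conditions is $O(r_k^{2d-1})$. These trajectories thus have measure $O(r_k^{2d-2})$, and the claim follows by summing over $k$.

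By eq.~\ref{eq:fold}, almost every trajectory then has $\dd u/\dd\tau\ne0$ whenever it meets $\Gamma$. The crossing times form a closed set of isolated points, so they are finite in number on bounded intervals of $\tau$, and hence of $t$.

Fix such a trajectory. Between crossings, $B_\mu-B_0$ and $J_\mu-J_0$ are $O(\mu)$ with their derivatives. By Gronwall's inequality, the error on the state and on $t$ is multiplied by at most a constant and increased by $O(\mu)$.

Near a crossing, use $u$ as the independent variable on a small fixed interval $[-u_0,u_0]$, say with $u$ increasing. This is possible for all small $\mu$, because $\dd u/\dd\tau$ contains no $\nabla\alpha_\mu$ and stays away from zero. Let $Y$ collect $t$, the other $d-1$ coordinates of $z$, and $d-1$ coordinates for the direction of $w$. By eq.~\ref{eq:B},
\begin{equation}
Y_\mu'=f_0(u,Y_\mu,\mu,\alpha_\mu)+f_1(u,Y_\mu,\mu,\alpha_\mu)\,\alpha_\mu'(u)
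\end{equation}
where primes denote derivatives with respect to $u$. The functions $f_0$ and $f_1$ are smooth, and $f_1$ has no component along $z$ or $t$. The right hand side is bounded, so nearby solutions cross the whole interval within the chart if $u_0$ is small. The limit $Y_0$ obeys the same equation with $\mu=0$ and $\alpha_0=|u|$.

The difference $\delta_\mu=\alpha_\mu-|u|$ satisfies $0\le\delta_\mu\le\min(\sqrt\mu,\mu/|u|)$. Therefore $\delta_\mu(\pm u_0)=O(\mu)$ and $\int\delta_\mu\,\dd u=O(\mu\ln(1/\mu))$. The function $k(u)=f_1(u,Y_0(u),0,|u|)$ is Lipschitz. Setting $D=Y_\mu-Y_0-k\delta_\mu$, the terms in $k\delta_\mu'$ cancel and we find, for almost every $u$,
\begin{equation}
|D'|\le c\,(|D|+\delta_\mu+\mu)
\end{equation}
By Gronwall's inequality, $\sup|D|\le c\,[\,|D(-u_0)|+\mu\ln(1/\mu)]$.

This bounds the error on all variables at the exit $u=u_0$. It also bounds the errors on $z$ and $t$ throughout the interval, since $k$ has no such components. The sections $u=\pm u_0$ are transverse to a smooth flow, so passing between the parameters $u$ and $\tau$ there changes the errors only by a constant factor and $O(\mu)$. Finitely many repetitions, and the Lipschitz continuity of $x_0(t)$ used as in eq.~\ref{eq:xconv}, give eq.~\ref{eq:trajrate}.

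\subsection*{Concentration on the singular set}

Here we prove eq.~\ref{eq:log}. We first show that (T1) implies, on any compact subset of $\Sigma$,
\begin{equation}\label{eq:vol}
\operatorname{vol}\{a_1<\varepsilon\}\le c\,\varepsilon
\end{equation}
If $a_1<1/2$, there is a unit tangent vector with $|\delta x|=a_1$ and $|\delta s|\ge1/2$. Since $|S\delta s|=|C\delta x|\le ca_1$, the matrix $S$ has an eigenvalue of modulus at most $ca_1$.

Near a point where $S$ has corank $r$, split it in blocks, with the first block corresponding to the kernel at that point. Let $\tilde S=S_{11}-S_{12}S_{22}^{-1}S_{21}$. At that point $\dd\tilde S=\dd S_{11}$, so (T1) says that $\tilde S$ is a submersion into the symmetric $r\times r$ matrices. We have $S=L\transp\operatorname{diag}(\tilde S,S_{22})L$, with $L$, $L^{-1}$ and $S_{22}^{-1}$ bounded. For small $a_1$, $\tilde S$ therefore also has an eigenvalue of modulus at most $ca_1$.

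Under the Lebesgue measure on symmetric matrices, the eigenvalues have a locally bounded density, proportional to $\prod_{i<j}|\ell_i-\ell_j|$. The bounded matrices with an eigenvalue in $(-\varepsilon,\varepsilon)$ thus have measure $O(\varepsilon)$, which proves eq.~\ref{eq:vol}. The submersion property also shows that every point of $\Gamma$ is a limit of points of corank one. This gives $\Lambda[\omega]>0$ in Result 4.

Differentiating eq.~\ref{eq:J}, we obtain
\begin{equation}\label{eq:dJ}
2\frac{\p J_\mu}{\p\mu}=\sum_i\frac{1-a_i^2}{a_i^\mu}\prod_{k\ne i}a_k^\mu=\frac{(1-a_1^2)\,a_2^\mu\cdots a_d^\mu}{a_1^\mu}+O(1)
\end{equation}
because each term with $i\ge2$ lies between $0$ and $a_1^\mu/a_i^\mu\le1$. From $a_1^\mu\ge\max(a_1,\sqrt\mu)$ and eq.~\ref{eq:vol}, the integral of $1/a_1^\mu$ over a compact set is at most $c\ln(1/\mu)$ for small $\mu$.

Now split $\varphi$, with a continuous cutoff in $a_2$, into a part supported in $\{a_2\le2\varepsilon\}$ and a part supported in $\{a_2\ge\varepsilon\}$. By eq.~\ref{eq:dJ}, the first part contributes at most $c\,(\varepsilon+\sqrt\mu)+o(1)$ to the left hand side of eq.~\ref{eq:log}.

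For the second part, the integrand is bounded away from $\Gamma$. Near $\Gamma$, we use a partition of unity and take $u$ as a coordinate, with $a_1^\mu=\alpha_\mu(u)$. Since $\int_{-u_0}^{u_0}\dd u/\alpha_\mu=\ln(1/\mu)+O(1)$ for every $u_0>0$, the measures $\dd u/[\alpha_\mu\ln(1/\mu)]$ converge to $\delta(u)\,\dd u$. By the coarea formula, the contribution of the second part tends to the value of $\Lambda$ on that part.

For $\varphi\ge0$ these values are bounded independently of $\varepsilon$, by the estimate on $1/a_1^\mu$. Hence $\Lambda$ is finite on compact sets, by monotone convergence. Letting $\varepsilon\to0$ proves eq.~\ref{eq:log}.

\end{document}
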